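\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathrsfs}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}[lemma]{Fact}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\SH}{\mathrm{H}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\Ob}{\widetilde{\mathrm{Ob}}}

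\title[Obstructions to the integral Tate conjecture]{A short proof of the uniform bounds for obstructions to the integral Tate conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Under variational conjectures, Cadoret and Pirutka bounded the failure of the integral Tate conjecture along the fibers of a family over a curve. Their proof quotes the uniform open image theorems of Cadoret--Tamagawa and of Tamagawa. We give a short proof of the same bounds, in every characteristic, which includes the open image theorems. The main point is that three consecutive steps of a congruence tower of curves form an abelian cover. This yields the growth of gonality without any ramification count.

\smallskip
\begin{center}2020 \textit{Mathematics Subject Classification.} Primary: 14C25; Secondary: 11G30, 14F20, 14H30.\end{center}
\end{abstract}

\maketitle

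\section{Introduction}

\noindent Throughout, $k$ is an infinite, finitely generated field of characteristic $p\geq 0$, with algebraic closure\footnote{A separable closure would do equally well: purely inseparable extensions affect neither \'etale cohomology nor Chow groups with $p$ inverted.} $\bar k$, and $\ell$ is a prime different from $p$. If $p>0$, we write $\F$ for the algebraic closure of $\F_p$ in $\bar k$. The absolute Galois group of a field $K$ is denoted by $\pi_1(K)$.

\medskip
\noindent A finite cover is a finite surjective morphism of smooth varieties. The genus and the gonality of a smooth connected curve are those of the smooth projective model of any of its geometric components.

\subsection{The obstruction} Let $S$ be a smooth, geometrically connected curve over $k$ with generic point $\eta$, let $f:X\to S$ be smooth and projective, and fix $i\geq 0$. For $s\in S$, put
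$$V_{\Z_\ell,s}:=\SH^{2i}(X_{\bar s},\Z_\ell(i)),\qquad V^a_{\Z_\ell,s}:=\mathrm{im}[\CH^i(X_{\bar s})_{\Z_\ell}\to V_{\Z_\ell,s}],\qquad C_{\Z_\ell,s}:=V_{\Z_\ell,s}/V^a_{\Z_\ell,s}.$$
The integral Tate conjecture for $X_s$ compares $V^a_{\Z_\ell,s}$ with the module $\widetilde V_{\Z_\ell,s}$ of classes fixed by an open subgroup of $\pi_1(s)$. Since $V_{\Z_\ell,s}/\widetilde V_{\Z_\ell,s}$ has no torsion, the obstruction studied in \cite{CP} is
$$\Ob_{\Z_\ell,s}:=|(\widetilde V_{\Z_\ell,s}/V^a_{\Z_\ell,s})_\tors|=|(C_{\Z_\ell,s})_\tors|.$$
Write $\Ob^{\leq d}_{\Z_\ell}$ for its supremum over the set $|S|^{\leq d}$ of closed points of degree at most $d$ over $k$.

\subsection{Statements} The variational conjectures used in \cite{CP} share one pattern. Given a cohomology theory, a ring $R$ and a base change $X_T\to T$ of the family, consider the following property, to be read on each connected component of $T$.

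\begin{itemize}[leftmargin=2cm,topsep=0.2cm]
\item[$\mathrm{Lift}_R(T)$] Let $t\in T$ be a closed point and $z\in\CH^i(X_t)_R$. If the class of $z$ extends to a section over $T$ of the relative cohomology of $X_T\to T$, then it equals the class of $y|_{X_t}$ for some $y\in \CH^i(X_T)_R$.
\end{itemize}
A property holds for \emph{all large covers} of a variety if there is one finite cover of it, all of whose finite covers have the property.

\subsubsection{} Let $p=0$ and let $S_\infty$ be the base change of $S$ along an embedding $\infty:k\hookrightarrow\C$. The conjecture $\mathrm{VSing}(f_\infty,i)$ says that $\mathrm{Lift}_\Q(T)$ holds in rational singular cohomology for all large covers $T$ of $S_\infty$.

\begin{thmABC}[{\cite{CP}}]\label{ThmA}
Let $p=0$ and suppose that $\mathrm{VSing}(f_\infty,i)$ holds for some embedding $\infty$. Fix $d\geq 1$. Then $\Ob^{\leq d}_{\Z_\ell}$ is finite for every $\ell$, and equals $1$ for all but finitely many $\ell$.
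\end{thmABC}

\subsubsection{}\label{Sec:Groups} For a continuous representation $\rho:\pi_1(S)\to\GL_r(\Z_\ell)$ and a closed point $s$, put
$$\Pi:=\rho(\pi_1(S)),\qquad \Gamma:=\rho(\pi_1(S_{\bar k})),\qquad \Pi_s:=\rho(\pi_1(s)),$$
the last group being defined up to conjugacy. If $p>0$, put also $\Pi^+:=\rho(\pi_1(S_{k\F}))$. One calls $\rho$
\begin{itemize}[leftmargin=*,label=-,topsep=0.2cm]
\item GLP if every open subgroup of $\Gamma$ has finite abelianization;
\item GLU if $p>0$ and the Lie algebras $\Lie(\Gamma)$ and $\Lie(\Pi^+/\Gamma)$ have no non-zero common quotient.\footnote{This is the condition of \cite[\S 1.7.1]{Am}. In \cite{CP} it is printed with $\Lie(\Pi^+)$ in place of $\Lie(\Pi^+/\Gamma)$. That is a stronger assumption, so Theorem \ref{ThmB} covers both readings.}
\end{itemize}
Let $\rho_\ell$ be the representation of $\pi_1(S)$ on $V_{\Z_\ell,\eta}$ modulo torsion. It is GLP by Deligne's semisimplicity theorems \cite{De1,De2}; see \cite[\S 5]{CT1}.

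\medskip
\noindent Now let $p>0$. Spread $X\to S\to\mathrm{Spec}(k)$ out to smooth morphisms $\cX\to\cS\to\mathscr K$, the first one proper, with $\cS$ and $\mathscr K$ smooth connected varieties over $\F_p$. The relevant conjectures are the following.
\begin{itemize}[leftmargin=*,label=-,topsep=0.2cm]
\item $\mathrm{WVEt}_{\Q_\ell}(f,i)$: $\mathrm{Lift}_{\Q_\ell}(T_{\bar k})$ holds in \'etale $\Q_\ell$-cohomology for all large covers $T$ of $S$.
\item $\mathrm{VCrys}(f,i)$: $\mathrm{Lift}_\Q(\cT)$ holds in rational crystalline cohomology for all large covers $\cT$ of $\cS$.
\item $\mathrm{CrysEt}_{\Q_\ell}(f,i)$: for each closed point $t\in\cS$, an element of $\CH^i(\cX_t)_\Q$ has zero crystalline class if and only if it has zero class in $\SH^{2i}(\cX_{\bar t},\Q_\ell(i))$.
\end{itemize}

\begin{thmABC}[{\cite{CP}}]\label{ThmB}
Let $p>0$ and let $\rho_\ell$ be GLU. Suppose that \textup{(i)} $\mathrm{WVEt}_{\Q_\ell}(f,i)$ holds, or that \textup{(ii)} $\mathrm{VCrys}(f,i)$ and $\mathrm{CrysEt}_{\Q_\ell}(f,i)$ hold. Then $\Ob^{\leq 1}_{\Z_\ell}$ is finite.
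\end{thmABC}

\subsubsection{Open images} The difficulty of Theorems \ref{ThmA} and \ref{ThmB} lies in the next statement, which \cite{CP} quotes and which we prove. It is due to Cadoret and Tamagawa \cite{CT1,CT2} for $p=0$, and to Tamagawa for $p>0$.

\begin{thmABC}\label{ThmC}
Let $\rho$ be GLP and let $d\geq 1$. If $p>0$, suppose moreover that $d=1$ and that $\rho$ is GLU. Then $\Pi_s$ is open in $\Pi$ for all but finitely many $s\in|S|^{\leq d}$.
\end{thmABC}

\subsection{Earlier work} As in \cite{CT1,CT2}, we lift the exceptional points to a tower of covers of $S$, show that the gonality grows in the tower, and apply the theorem of Faltings and Frey. The tower need not be Galois. In \cite{CT1} its genus is compared with that of a Galois tower, by means of an asymptotic count of the orbits of inertia groups on $\ell$-adic homogeneous spaces. A second paper \cite{CT2} passes from genus to gonality. Extending the genus computation to $p>0$ requires in addition a study of wild ramification \cite[\S 2]{Am0}.

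\medskip
\noindent Lemmas \ref{Lem:Tower} and \ref{Lem:Gon} replace all of this with about a page, valid in any characteristic. After a modification of bounded degree, any three consecutive steps of the tower form an abelian cover. In a tower of bounded gonality, this local property forces the whole tower to be abelian from some level on, which GLP forbids.

\medskip
\noindent Several ingredients are borrowed. The descent from bounded gonality to genus at most $1$ is the key idea of \cite{CT2}; we obtain the form we need by choosing a subfield of minimal index. For other uses of the Castelnuovo--Severi inequality in towers, see \cite{NS,Po}. The use of GLP to exclude Galois towers of genus $0$ or $1$ comes from \cite{CT1}. Section \ref{Sec:Cycles} shortens the argument of \cite{CP}, whose models for divisors are \cite{An,Am}: we compare each fiber directly with the generic one, and need no equivalence between the variational conjectures. For torsion covers of abelian schemes, Ji, Song and Xie \cite{JSX} recently gave another proof of the growth of gonality, through Betti foliations and equidistribution. We know Tamagawa's theorem only from its statement in \cite{Am,CP}, and claim no comparison of Subsection \ref{Sec:Charp} with his proof.

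\medskip
\noindent Besides standard material, we quote Deligne's semisimplicity theorems and the Diophantine theorems of Faltings--Frey and Samuel (Facts \ref{Fact:Frey} and \ref{Fact:Samuel}). Case (ii) of Theorem \ref{ThmB} also uses, as in \cite{CP}, Ambrosi's comparison theorem (Fact \ref{Fact:Ambrosi}).

$$***$$

\noindent Section \ref{Sec:Cycles} reduces Theorems \ref{ThmA} and \ref{ThmB} to Theorem \ref{ThmC}, and Section \ref{Sec:Open} proves Theorem \ref{ThmC}. Subsections \ref{Sec:Crys} and \ref{Sec:Charp} concern only $p>0$ and are not needed for Theorem \ref{ThmA}.

\section{Cycle classes in families and reduction to open images}\label{Sec:Cycles}

\subsection{Specialization} We use three standard properties of cycle classes.
\begin{enumerate}[leftmargin=*,label=\alph*),topsep=0.2cm,itemsep=0.1cm]
\item The module $V^a_{\Z_\ell,s}$ does not change when the algebraically closed field $k(\bar s)$ is enlarged, as one sees by spreading out a cycle and specializing it.
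\item Being stable under $\pi_1(S)$, the module $V^a_{\Z_\ell,\eta}$ is the generic stalk of a local subsystem $\cA$ of $\cV:=R^{2i}f_*\Z_\ell(i)$. Specialization of cycles \cite[\S 20.3]{Fu} gives $\cA_{\bar s}\subset V^a_{\Z_\ell,s}$, hence a surjection $C_{\Z_\ell,\eta}\twoheadrightarrow C_{\Z_\ell,s}$.
\item Let $p=0$ and $s\in S$, possibly $s=\eta$. Embed $k(s)$ in $\C$ and let $C_{\Z,s}$ be the cokernel of the cycle class map to integral singular cohomology. This group is finitely generated and, by Artin's comparison theorem and a), $C_{\Z_\ell,s}\simeq C_{\Z,s}\otimes\Z_\ell$ for every $\ell$. So the rank of $C_{\Z_\ell,s}$ is independent of $\ell$, and $\Ob_{\Z_\ell,s}=1$ for $\ell\gg0$.
\end{enumerate}
A surjection with finite kernel is surjective on torsion subgroups. Therefore b) gives
\begin{equation}\label{Eq:Div}
\mathrm{rank}\,C_{\Z_\ell,s}=\mathrm{rank}\,C_{\Z_\ell,\eta}\quad\Longrightarrow\quad \Ob_{\Z_\ell,s}\ \text{ divides }\ \Ob_{\Z_\ell,\eta}.
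\end{equation}

\subsection{The main lemma} In the rest of this section, $\rho=\rho_\ell$.

\begin{lemma}\label{Lem:Main}
Assume the variational hypothesis of Theorem \ref{ThmA}, or \textup{(i)} or \textup{(ii)} of Theorem \ref{ThmB}. If $s$ is a closed point with $\Pi_s$ open in $\Pi$, then $C_{\Z_\ell,s}$ and $C_{\Z_\ell,\eta}$ have the same rank.
\end{lemma}

\begin{proof}[Proof of Theorems \ref{ThmA} and \ref{ThmB}]
Take $d=1$ if $p>0$. By Theorem \ref{ThmC} and Lemma \ref{Lem:Main}, the ranks in (\ref{Eq:Div}) agree for all $s\in|S|^{\leq d}$ outside a finite set $\Sigma$. Hence
$$\Ob^{\leq d}_{\Z_\ell}\leq\max\{\Ob_{\Z_\ell,s}\mid s\in\Sigma\cup\{\eta\}\}<+\infty.$$
If $p=0$, then c) shows that the set $\Sigma$ found for one prime works for every prime, and that the maximum is $1$ for $\ell\gg0$.
\end{proof}

\subsection{Proof of Lemma \ref{Lem:Main}: singular and \'etale cohomologies}\label{Sec:Lift} Let $z$ be a cycle on $X_{\bar s}$ and let $c$ be its class in $\Q_\ell$-cohomology. We must show that $c\in\cA_{\bar s}\otimes\Q_\ell$. It suffices to find an integral scheme $T$ dominating $S$, a geometric point $t$ of $T$ above $\bar s$, and $y\in\CH^i(X_T)_{\Q_\ell}$ whose class on $X_t$ is $c$. Indeed, the fiberwise classes of $y$ form a section of $\cV\otimes\Q_\ell$ over $T$. By a), this section lies in $\cA\otimes\Q_\ell$ at the generic point of $T$, hence everywhere.

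\medskip
\noindent Since $z$ is defined over a finite extension of $k(s)$, the class $c$ is fixed by an open subgroup of $\Pi_s$, which is open in $\Pi$. So $c$ extends to a section of $\cV\otimes\Q_\ell$ over a finite \'etale cover $S_1\to S$. Let $S'$ be the cover provided by $\mathrm{VSing}(f_\infty,i)$ or by $\mathrm{WVEt}_{\Q_\ell}(f,i)$. Choose a geometric point $t$ of $S'\times_SS_1$ above $\bar s$ at which the section has value $c$, and let $T$ be the geometric component containing $t$. Then $c$ is invariant under the monodromy of $T$. If $p=0$, so is the singular class of $z$, by Artin's comparison theorem. In both cases, the lifting property for $T$ provides $y$. \qed

\subsection{Proof of Lemma \ref{Lem:Main}: crystalline cohomology}\label{Sec:Crys} Write $\varphi$ for the $q$-th power Frobenius.

\begin{fact}[{\cite[Thm. 1.6.3.1]{Am}}]\label{Fact:Ambrosi}
Let $\cZ\to\cT$ be a morphism of smooth, geometrically connected varieties over $\F_q$ with $\cZ(\F_q)\neq\emptyset$, and let $h:\mathcal Y\to\cT$ be smooth and proper. For the monodromy of $R^{2i}h_*\Q_\ell(i)$, suppose that the images of $\pi_1(\cT)$ and $\pi_1(\cT_\F)$ have connected Zariski closures, and that the image of $\pi_1(\cZ)$ is open in that of $\pi_1(\cT)$. Then restriction is an isomorphism
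$$\SH^0(\cT,R^{2i}h_{\crys,*}\mathcal O)_\Q^{\varphi=q^i}\ \xrightarrow{\ \sim\ }\ \SH^0(\cZ,R^{2i}h_{\cZ,\crys,*}\mathcal O)_\Q^{\varphi=q^i}.$$
\end{fact}

\noindent Keep $z$ and $c$ as above. Choose a connected finite \'etale cover $\cT$ of the cover provided by $\mathrm{VCrys}(f,i)$ for which the two Zariski closures in Fact \ref{Fact:Ambrosi} are connected. Over some finite extension of $k(s)$, the cycle $z$ is defined and $s$ lifts to $\cT$. Spread this out to a morphism $\cZ\to\cT$, with $\cZ$ smooth and connected, and a cycle $\widetilde z$ on $\cX_\cZ$.

The map $\cZ\to\mathscr K$ is dominant and generically finite. By the Chebotarev theorem, some closed point $t\in\cZ$ has the same residue field $\F_q$ as its image in $\mathscr K$, hence as its image in $\cS$. Replace $\cZ$ and $\cT$ by the components through $t$ of their base changes to $\F_q$.

By Fact \ref{Fact:Ambrosi}, the section over $\cZ$ given by the crystalline class of $\widetilde z$ extends to $\cT$. So $\mathrm{Lift}_\Q(\cT)$ provides $y\in\CH^i(\cX_\cT)_\Q$ with the same crystalline class on $\cX_t$ as $\widetilde z$. By $\mathrm{CrysEt}_{\Q_\ell}(f,i)$, their $\ell$-adic classes agree at $t$, and hence at every point of $\cZ$. In particular $y$ has class $c$ on $X_{\bar s}$. The first paragraph of Subsection \ref{Sec:Lift}, with $T=\cT\times_\cS S$, concludes the proof. \qed

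\section{Gonality and open images}\label{Sec:Open}

\subsection{Towers of bounded gonality} Here all fields are function fields in one variable over $\bar k$, and the index of a subfield $F\subset K$ is $[K:F]$. Recall the Castelnuovo--Severi inequality \cite[Thm. 3.11.3]{St}: a field generated by two subfields of indices $e_1,e_2$ and genera $g_1,g_2$ has genus at most $e_1g_1+e_2g_2+(e_1-1)(e_2-1)$.

\begin{lemma}\label{Lem:Tower}
Let $K_0\subsetneq K_1\subsetneq\cdots$ be a tower in which every $K_{n+3}/K_n$ is an abelian Galois extension of degree invertible in $\bar k$. If the $K_n$ have bounded gonality, then there is an $n$ such that $K_m/K_n$ is abelian for all $m\geq n$.
\end{lemma}

\begin{proof}
\textit{Step 1: reduction to bounded genus.} Let $e$ be the least integer such that, for some $g$, infinitely many $K_n$ have a subfield of index $\leq e$ and genus $\leq g$. It exists because the gonality is bounded. Fix such a $g$ and call these subfields \emph{small}. By the minimality of $e$, after dropping finitely many terms we may assume that no $K_n$ has a subfield of index $<e$ and genus $\leq 2eg+e^2$. Then every small subfield has index exactly $e$. By Castelnuovo--Severi, so does the compositum of two small subfields of $K_n$. Hence $K_n$ has at most one small subfield.

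Suppose that $K_m/K_n$ is Galois with group $G$ and that $F\subset K_m$ is small. By uniqueness, $F$ is stable under $G$. The subfield $F^G\subset K_n$ has genus $\leq g$ and index
$$[K_n:F^G]=e\,[F:F^G]/|G|\leq e.$$
So $F^G$ is small and equality holds, which means that $G$ acts faithfully on $F$.

Apply this with $m=n+1$, descending from arbitrarily high levels. Every $K_n$ then has a small subfield $F_n$, with $F_n\subsetneq F_{n+1}$ and $K_{n+1}=K_nF_{n+1}$. Taking $m=n+3$ shows that $F_{n+3}/F_n$ is Galois with the same group as $K_{n+3}/K_n$. Since $K_m=K_nF_m$ for all $m\geq n$, it is enough to prove the lemma for the tower $(F_n)$.

\smallskip
\textit{Step 2: bounded genus.} Let $B_n$ be the smooth projective curve with function field $F_n$. The maps $B_{n+1}\to B_n$ are separable of degree $\geq2$, and the genus is bounded. By Riemann--Hurwitz, either $B_n$ has genus $1$ for all large $n$, or every $B_n$ has genus $0$. A separable cover between curves of genus $1$ is an isogeny for suitable origins, hence abelian. This settles the first case.

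In the second case, the group of $B_{n+3}\to B_n$ is an abelian subgroup of $\mathrm{PGL}_2(\bar k)$ whose order is invertible in $\bar k$. Such a group is cyclic or has order $4$. Ours has order at least $8$, so it is cyclic. Thus, in suitable coordinates, both maps $B_{n+2}\to B_{n+1}\to B_n$ are of the form $x\mapsto x^a$ with $a\geq 2$. It follows that the branch locus $P_n\subset B_n$ of $B_{n+1}\to B_n$ consists of two points, and that its preimage in $B_{n+1}$ is $P_{n+1}$. This holds for every $n$, so the preimage of $P_n$ in any $B_m$ is the pair $P_m$. Placing both pairs at $\{0,\infty\}$, we see that $B_m\to B_n$ is a power map up to a scalar. Its degree is invertible in $\bar k$, so it is cyclic.
\end{proof}

\subsection{Congruence towers} For a closed subgroup $G\subset\GL_r(\Z_\ell)$ and $n\geq 2$, let $G(n)\subset G$ be the kernel of reduction modulo $\ell^n$. The map $1+\ell^nx\mapsto x \bmod\ell$ identifies $G(n)/G(n+1)$ with an additive subgroup $\gr_nG$ of $\mathrm M_r(\F_\ell)$. Since $(1+\ell^nx)^\ell\equiv1+\ell^{n+1}x \bmod \ell^{n+2}$, we have
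\begin{equation}\label{Eq:Gr}
\gr_nG\subset\gr_{n+1}G,\quad\text{with equality for } n\gg0.
\end{equation}
Let $\rho$ be as in Subsection \ref{Sec:Groups}. For an open subgroup $U\subset\Gamma$, let $Y_U\to S_{\bar k}$ be the corresponding connected \'etale cover.

\begin{lemma}\label{Lem:Gon}
If $\rho$ is GLP and $D\subset\Gamma$ is a closed subgroup which is not open, then the curves $Y_{D\Gamma(n)}$ have unbounded gonality.
\end{lemma}

\begin{proof}
For $n\geq3$, put $\Gamma_n:=D(3)\Gamma(n)$. Its index in $D\Gamma(n)$ is at most $[D:D(3)]$, so it is enough to show that the $Y_{\Gamma_n}$ have unbounded gonality.

The index $[\Gamma_n:\Gamma_{n+1}]=[\gr_n\Gamma:\gr_nD]$ is eventually constant by (\ref{Eq:Gr}). The constant is not $1$, because $\bigcap_n\Gamma_n=D(3)$ is not open. Next, matrices $1+\ell^3x$ and $1+\ell^ny$ commute modulo $\ell^{n+3}$, so $\Gamma(n)$ has central image in $\Gamma(3)/\Gamma(n+3)$. Hence $\Gamma_{n+3}$ is normal in $\Gamma_n=\Gamma_{n+3}\Gamma(n)$, and the quotient is an abelian $\ell$-group.

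If the gonality were bounded, Lemma \ref{Lem:Tower} would apply to the function fields of the $Y_{\Gamma_n}$, $n\gg0$. Some $\Gamma_n$ would then have arbitrarily large abelian quotients $\Gamma_n/\Gamma_m$, contrary to GLP.
\end{proof}

\subsection{Proof of Theorem \ref{ThmC}}\label{Sec:ProofC} Suppose that $s_1,s_2,\ldots\in|S|^{\leq d}$ are distinct and that none of the groups $\Pi_j:=\Pi_{s_j}$ is open. Each $\Pi/\Pi(n)$ has finitely many subgroups. Passing to a diagonal subsequence, we may therefore assume that, for every $n$, the group
$$U_n:=\Pi_j\Pi(n)$$
does not depend on $j\geq n$. The $U_n$ decrease. Put $H:=\bigcap_nU_n$ and $D:=H\cap\Gamma$.

\subsubsection{The group $D$ is not open in $\Gamma$} We first check, by the Frattini argument of \cite[\S 10.6]{Se}, that $H$ is not open in $\Pi$. Otherwise, choose $n$ such that $\Pi(n)\subset H$ and $\gr_m\Pi=\gr_n\Pi$ for all $m\geq n$. For $j>n$ we have $\Pi(n)\subset\Pi_j\Pi(n+1)$, that is, $\gr_n\Pi_j=\gr_n\Pi$. By (\ref{Eq:Gr}), $\gr_m\Pi_j=\gr_m\Pi$ for all $m\geq n$. As $\Pi_j$ is closed, it contains $\Pi(n)$, a contradiction.

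On the other hand, $\Pi/\Gamma$ is a quotient of $\pi_1(k)$, so $\Pi_j\Gamma$ has index $\leq d$ in $\Pi$. The same then holds for each $U_n\Gamma$, and for their intersection, which is $H\Gamma$ by compactness. Hence $[\Gamma:D]=[H\Gamma:H]$ is infinite.

\subsubsection{The curves $S_n$} Let $S_n\to S$ be the connected \'etale cover attached to $U_n$. Its geometric components are copies of $Y_{U_n\cap\Gamma}$, up to Galois conjugacy. By compactness, each $D\Gamma(m)$ contains $U_n\cap\Gamma$ for $n\gg0$. Gonality does not decrease when one passes to a cover \cite[Prop. A.1(vii)]{Po}. So Lemma \ref{Lem:Gon} shows that \emph{the gonality of $S_n$ tends to infinity}.

For $j\geq n$ we have $\Pi_j\subset U_n$, so $s_j$ lifts to a point of $S_n$ with the same residue field. Thus \emph{every $S_n$ has infinitely many points of degree $\leq d$}. When $p=0$, this contradicts the following fact, applied to $S_n$ over its field of constants.

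\begin{fact}[Faltings \cite{Fa}, Frey \cite{Fr}]\label{Fact:Frey}
Over a finitely generated field of characteristic $0$, a smooth, geometrically connected curve with infinitely many closed points of degree $\leq d$ has gonality $\leq 2d$.
\end{fact}

\noindent (Frey's deduction from \cite{Fa} is written for number fields. It applies unchanged to finitely generated fields, over which Faltings' theorem holds.) This proves Theorem \ref{ThmC} for $p=0$, and with it Theorem \ref{ThmA}.

\subsection{End of the proof when $p>0$}\label{Sec:Charp} Now $d=1$, so that $H\Gamma=\Pi$ and the $S_n$ are geometrically connected. The substitute for Fact \ref{Fact:Frey} leaves out isotrivial curves, and we use GLU to deal with them.

\begin{fact}[Samuel \cite{Sa}]\label{Fact:Samuel}
Let $p>0$ and let $Y$ be a smooth, geometrically connected curve of genus $\geq2$ over $k$. If $Y(k)$ is infinite, then the smooth projective model of $Y_{\bar k}$ can be defined over $\F$.
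\end{fact}

\subsubsection{The tower is constant} Replace $S$ by one of the $S_n$ of genus $\geq 2$, keep the part of the tower above it, and lift the $s_j$ accordingly. This preserves $H$, $D$, GLP, GLU and the equality $H\Gamma=\Pi$. By Fact \ref{Fact:Samuel}, the smooth projective models of $S_{\bar k}$ and $S_{n,\bar k}$ come from curves $E$ and $E_n$ over $\F$. The covers $\psi:E_{n,\bar k}\to E_{\bar k}$ are defined over $\F$ as well: they are rigid, since $\psi^*T_E$ has negative degree.

Choose a finite extension $k'$ of $k$ such that $E$ is defined over the finite field $k'\cap\F$ and the inclusion $S_{\bar k}\subset E_{\bar k}$ is defined over $k'$. Put $L:=k'\F$, and let $S^\circ$ be the generic fiber of $S_L\to E$. This is the localization of $S_L$ obtained by removing the points of $E(\F)$. Since $E(k'\cap\F)$ is finite, all but finitely many $s_j$ define $L$-points of $S^\circ$. The group $\Pi':=\rho(\pi_1(S^\circ))=\rho(\pi_1(S_L))$ is open in $\Pi^+$ and contains $\Gamma=\rho(\pi_1(S^\circ_{\bar k}))$.

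\subsubsection{A projection of $\Pi'$} Let $N$ be the intersection of the $\Gamma$-conjugates of $D$. It is normal in $H\Gamma=\Pi$. The Galois closure of the tower $(S_{n,\bar k})$ over $S_{\bar k}$ has group $Q:=\Gamma/N$. Since $\F$ is algebraically closed, so does the Galois closure of the covers $E_n\to E$. We obtain a homomorphism
$$\rho':\pi_1(S^\circ)\to\pi_1(\F(E))\twoheadrightarrow Q,$$
which agrees with $\rho$ modulo $N$ on the normal subgroup $\pi_1(S^\circ_{\bar k})$. This subgroup maps onto $Q$. So, for every $x\in\pi_1(S^\circ)$, conjugation by $\rho(x)$ and conjugation by $\rho'(x)$ induce the same automorphism of $Q$. Let $Z\subset\Gamma$ be the preimage of the center of $Q$. Then $\rho(x)\mapsto\rho'(x)\bmod Z$ is a well-defined continuous homomorphism
$$\theta:\Pi'\to\Gamma/Z$$
extending the projection $\Gamma\to\Gamma/Z$.

\subsubsection{The group $H':=H\cap\Pi'$ has open image under $\theta$} For $j\gg0$, the point $s_j\in S^\circ(L)$ gives an embedding $\F(E)\subset L$. The image of $\pi_1(L)\to\pi_1(\F(E))$ has index $[M:\F(E)]$, where $M$ is the separable closure of $\F(E)$ in $L$. As $E$ has genus $\geq2$, Riemann--Hurwitz bounds this index by the genus of $M$. The Jacobian of $M$ is a quotient of the Albanese variety of $L/\F$, so that genus is at most the dimension $b$ of this variety, which is independent of $j$.

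For $j\geq n$, the image of $\pi_1(L)$ in $\Pi'$ lies in a conjugate of $U_n$, and this is a $\Gamma$-conjugate since $\Pi=\Gamma U_n$. Hence $\theta(U_n\cap\Pi')$ has index $\leq b$ in $\Gamma/Z$ for every $n$. By compactness, $\theta(H')$ is the intersection of these decreasing groups, so it too has index $\leq b$.

\subsubsection{Conclusion} The group $D$ is normal in $H'$, and $H'/D\simeq\Pi'/\Gamma$. So the Lie algebra of $\theta(H')/\theta(D)$ is a quotient of $\Lie(\Pi^+/\Gamma)$. It is also a quotient of $\Lie(\theta(H'))=\Lie(\Gamma/Z)$, hence of $\Lie(\Gamma)$. By GLU it is zero, which means that $DZ$ is open in $\Gamma$. Since $[\Gamma,Z]\subset N\subset D$, the group $D$ is normal in $DZ$ with abelian quotient. By GLP this quotient is finite. Thus $D$ is open in $\Gamma$, contradicting Subsection \ref{Sec:ProofC}. This proves Theorem \ref{ThmC} for $p>0$, and with it Theorem \ref{ThmB}. \qed

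\begin{thebibliography}{CT2}

\bibitem[A1]{Am0} E. Ambrosi, \textit{A uniform open image theorem for $\ell$-adic representations in positive characteristic}, arXiv:1711.06132. (Its arithmetic statement is corrected in \cite[\S 1.7.1]{Am}.)

\bibitem[A2]{Am} E. Ambrosi, \textit{Specialization of N\'eron--Severi groups in positive characteristic}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{56} (2023); arXiv:1810.06481.

\bibitem[An]{An} Y. Andr\'e, \textit{Pour une th\'eorie inconditionnelle des motifs}, Publ. Math. IH\'ES \textbf{83} (1996), 5--49.

\bibitem[CP]{CP} A. Cadoret and A. Pirutka, \textit{Uniform bounds for obstructions to the integral Tate conjecture}, arXiv:2410.21010.

\bibitem[CT1]{CT1} A. Cadoret and A. Tamagawa, \textit{A uniform open image theorem for $\ell$-adic representations, I}, Duke Math. J. \textbf{161} (2012), 2605--2634.

\bibitem[CT2]{CT2} A. Cadoret and A. Tamagawa, \textit{A uniform open image theorem for $\ell$-adic representations, II}, Duke Math. J. \textbf{162} (2013), 2301--2344.

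\bibitem[D1]{De1} P. Deligne, \textit{Th\'eorie de Hodge, II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem[D2]{De2} P. Deligne, \textit{La conjecture de Weil, II}, Publ. Math. IH\'ES \textbf{52} (1980), 137--252.

\bibitem[Fa]{Fa} G. Faltings, \textit{The general case of S. Lang's conjecture}, in Barsotti Symposium in Algebraic Geometry, Academic Press, 1994, 175--182.

\bibitem[Fr]{Fr} G. Frey, \textit{Curves with infinitely many points of fixed degree}, Israel J. Math. \textbf{85} (1994), 79--83.

\bibitem[Fu]{Fu} W. Fulton, \textit{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[JSX]{JSX} Z. Ji, J. Song and J. Xie, \textit{A geometric approach to the uniform boundedness of $\ell$-primary torsion points}, arXiv:2601.15089.

\bibitem[NS]{NS} K. V. Nguyen and M.-H. Saito, \textit{$d$-gonality of modular curves and bounding torsions}, arXiv:alg-geom/9603024.

\bibitem[P]{Po} B. Poonen, \textit{Gonality of modular curves in characteristic $p$}, Math. Res. Lett. \textbf{14} (2007), 691--701.

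\bibitem[Sa]{Sa} P. Samuel, \textit{Compl\'ements \`a un article de Hans Grauert sur la conjecture de Mordell}, Publ. Math. IH\'ES \textbf{29} (1966), 55--62.

\bibitem[Se]{Se} J.-P. Serre, \textit{Lectures on the Mordell--Weil theorem}, Vieweg, 1989.

\bibitem[St]{St} H. Stichtenoth, \textit{Algebraic function fields and codes}, 2nd ed., Springer, 2009.

\end{thebibliography}

\end{document}
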